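\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\caB}{{\mathcal B}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caZ}{{\mathcal Z}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\i}{{\mathrm i}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\res}{{\mathrm R}}
\newcommand{\la}{\lambda}
\newcommand{\Eb}{\caE_{\mathrm b}}
\renewcommand{\sp}{\operatorname{sp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dist}{\operatorname{dist}}
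\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\slim}{\mathop{\text{s-lim}}}

\begin{document}

\begin{center}
{\large\bf Extended Weak Coupling Limit for Friedrichs Hamiltonians:\\
Exact Conditions, Norm Convergence and All Times}

\vspace{10pt}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\footnotesize\noindent{\bf Abstract: }
Derezi\'nski and De Roeck proved that the rescaled evolution of a Friedrichs
Hamiltonian with a regular form factor converges, strongly and at each fixed
time, to a unitary dilation of the Davies semigroup. We find the necessary and
sufficient condition for this convergence, for an arbitrary reservoir. It is
satisfied for almost every position of the unperturbed eigenvalue. Whenever it
holds, the convergence takes place in operator norm on bounded time intervals.
If the semigroup decays, the strong convergence is uniform on the whole time
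axis. For H\"older continuous form factors the norm convergence is then uniform
in time as well, and we find its optimal rate. For a one-dimensional small
system we characterize this last kind of convergence completely. Finally, if the
identification operator may be chosen freely, then the extended limit exists
exactly when the reduced one does.\par}

\section{Introduction}

\subsection{Weak coupling limit}

In the weak coupling limit, which goes back to \cite{VH}, a small system is
coupled with strength $\la$ to a reservoir and observed for times of order
$\la^{-2}$. Davies \cite{Da1,Da2} showed that the evolution compressed to the
small system tends to a semigroup. This is the \emph{reduced} weak coupling
limit. Accardi, Frigerio and Lu \cite{AFL} found that the uncompressed evolution
also has a limit, which dilates the semigroup. Derezi\'nski and De Roeck
\cite{DD1,DD2} expressed this as a convergence of operators and named it the
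\emph{extended} weak coupling limit.

For models of Friedrichs type the reduced limit is well understood. It has a
stationary version \cite{DF}, there are error bounds uniform in time
\cite{JKP,JN,JM}, and discrete reservoirs close to a continuum were treated
recently in \cite{AP}. These works concern states that start in the small
system. On the extended limit, the best results known to us are the theorem of
\cite{DD1} and its variant in \cite{DD3}. Both assume that the reservoir is
absolutely continuous near the unperturbed eigenvalues and that the form factor
is continuous at them. They also need a H\"older condition \cite{DD1} or an
integrable correlation function \cite{DD3}. The conclusion is strong convergence
at fixed times, without a rate. Similarly, the approximation of singular
Friedrichs Hamiltonians in \cite{FLL} gives norm convergence of resolvents and
strong convergence of unitary groups.

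\subsection{Weak coupling limit for Friedrichs Hamiltonians}

A Friedrichs Hamiltonian acts on $\caH=\caE\oplus\caH_\res$ and has the form
\begin{equation}\label{H}
H_\la=\left[\begin{array}{cc}E&\la V^*\\ \la V&H_\res\end{array}\right].
\end{equation}
To an eigenvalue $e$ of $E$, the paper \cite{DD1} associates an asymptotic space
$\caZ$, a self-adjoint operator $Z$ on it, and scaling operators
$J_\la:\caZ\to\caH$. Its main theorem is equivalent to the statement that
\[
D_\la(t):=\e^{-\i t\la^{-2}(H_\la-e)}J_\la-J_\la\e^{-\i tZ}
\]
tends strongly to zero for each $t$ and each $e$. We improve it as follows.
\begin{enumerate}
\item The assumptions are replaced by a necessary and sufficient condition, and
under this condition $D_\la(t)\to0$ \emph{in norm}, locally uniformly in $t$
(Theorem \ref{main}). For any reservoir, the condition holds for almost every
$e$ (Theorem \ref{ae}).
\item If the limiting semigroup decays, then with no further hypothesis
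$D_\la(t)\to0$ strongly, \emph{uniformly in $t\in\bbR$} (Theorem \ref{strong}).
\item If moreover the form factor is regular near $e$, then
$\sup_{t\in\bbR}\|D_\la(t)\|\to0$, at a rate that we determine (Theorem
\ref{rate}). For $\dim\caE=1$ we find the exact condition for this convergence
(Theorem \ref{onedim}). It does not follow from the assumptions of \cite{DD1}.
\item If $J_\la$ need not be a scaling, the extended limit is equivalent to the
reduced one (Theorem \ref{reduced}).
\end{enumerate}
We also allow $\dim\caE=\infty$. In (3), for $\dim\caE>1$, our condition is only
sufficient; we do not know a necessary and sufficient one.

\subsection{The case of 1-dimensional $\caE$}

Let $\caE=\bbC$ and $E=0$. Let $H_\res$ be the multiplication by $x$ on
$L^2(\bbR)$, and let $V$ be given by an arbitrary $v\in L^2(\bbR)$. Let $J_\la$
act as $1$ on $\bbC$ and as $g\mapsto\la^{-1}g(\la^{-2}\,\cdot)$ on $L^2(\bbR)$.
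Theorem \ref{main} says that $J_\la^*\e^{-\i t\la^{-2}H_\la}J_\la$ converges
strongly for all $t$ if and only if
\[
\lim_{\epsilon\downarrow0}\int\frac{|v(x)|^2}{\i\epsilon-x}\,\d x\ \text{ exists,}
\qquad\text{and}\qquad
\lim_{r\downarrow0}\frac1r\int_0^r|v(\pm x)-\nu_\pm|^2\d x=0
\]
for some $\nu_\pm\in\bbC$. In that case $|\nu_+|=|\nu_-|$ and the convergence
holds in norm. If $\nu_\pm\neq0$, the strong convergence is uniform in
$t\in\bbR$.

For general self-adjoint operators, norm convergence of resolvents implies
neither of these two conclusions. The first needs control of high energies,
which we get from a weighted smoothing estimate. The second needs control of
long times, which we get from trace class scattering theory.

\subsection{Notation}

Hilbert spaces are separable, and scalar products are antilinear in the first
argument. Bounded operators on a summand of a direct sum are extended by zero.
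The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and
$\|\cdot\|_2$. We write $\bbC_\pm=\{\pm\Im z>0\}$, $\langle x\rangle=1+|x|$, and
$|S|$ for the Lebesgue measure of $S$. Unspecified limits are taken as
$\la\downarrow0$. The constants $c,C>0$ do not depend on $\la$.

\section{Dilations}\label{sec:dil}

Let $\caE_e$ be a finite dimensional Hilbert space and $\frh$ a Hilbert space.
Put $\caZ_\res=L^2(\bbR,\frh)$ and $\caZ=\caE_e\oplus\caZ_\res$. Let $P$ be the
projection onto $\caE_e$ and $Z_\res$ the multiplication by $x$ on $\caZ_\res$.
For $\nu_\pm\in\caB(\caE_e,\frh)$ and $z\notin\bbR$ define $w$ and
$\Phi(z):\caE_e\to\caZ_\res$ by
\[
w(x):=\nu_\pm\ \text{ for }\pm x>0,\qquad (\Phi(z)u)(x):=(z-x)^{-1}w(x)u.
\]
Suppose that $\Gamma\in\caB(\caE_e)$ satisfies
\begin{equation}\label{cond}
\Im\Gamma=-\pi\nu_+^*\nu_+=-\pi\nu_-^*\nu_-.
\end{equation}
Let $\Gamma(z)$ be $\Gamma$ on $\bbC_+$ and $\Gamma^*$ on $\bbC_-$, and put
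$G(z):=(z-\Gamma(z))^{-1}$. There is a unique self-adjoint operator $Z$ on
$\caZ$ with
\begin{equation}\label{resZ}
(z-Z)^{-1}=(z-Z_\res)^{-1}+(P+\Phi(z))\,G(z)\,(P+\Phi(\bar z))^*,
\end{equation}
and $P\e^{-\i tZ}P=\e^{-\i t\Gamma}$ for $t\geq0$. For $\nu_+=\nu_-$ this is
proved in \cite[Section 2]{DD1}. In general, \eqref{cond} gives a unitary $U$ on
$\frh$ with $\nu_-=U\nu_+$, and one conjugates by the operator that acts as $U$
on $L^2(\bbR_-,\frh)$ and as $1$ on its complement.

Let $\Eb$ be the span of the eigenvectors of $\Gamma$ with real eigenvalues. The
semigroup decays iff $\Eb=\{0\}$. This is the Fermi Golden Rule condition.

\begin{lemma}\label{specZ}
We have $Z=\Gamma$ on $\Eb$, and $\caZ\ominus\Eb$ is the absolutely continuous
subspace of $Z$. The wave operators
$W^\pm:=\slim_{t\to\pm\infty}\e^{\i tZ}\e^{-\i tZ_\res}$ are unitary from
$\caZ_\res$ onto $\caZ\ominus\Eb$.
\end{lemma}

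\begin{proof}
If $\Gamma u=\gamma u$ with $\gamma$ real, then \eqref{cond} gives $\nu_\pm u=0$
and $\Gamma^*u=\gamma u$. Hence $Zu=\gamma u$, and $\Eb$ reduces $\Gamma$. On
$\caE_e\ominus\Eb$, which contains $\Ran\Phi(z)^*$, the operators $G(z)$ are
uniformly bounded. So $\langle\psi,(z-Z)^{-1}\psi\rangle$ is bounded in $z$ for
$\psi=u\oplus g$ with $u\perp\Eb$ and
$g\in C_{\mathrm c}^\infty(\bbR\setminus\{0\},\frh)$. Such vectors are therefore
absolutely continuous, and they are dense in $\caZ\ominus\Eb$. The last term of
\eqref{resZ} has finite rank, so the wave operators exist and are complete by
the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}.
\end{proof}

\section{Weak coupling limit}

\subsection{Notation and assumptions}

Let $E$ and $H_\res$ be self-adjoint and let $H_\la$ be given by \eqref{H}.
Throughout the paper, $V:\caE\to\caH_\res$ is of trace class and $e$ is an
isolated eigenvalue of $E$ of finite multiplicity. If $\dim\caE<\infty$, as in
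\cite{DD1}, this is no restriction on $V$ or on $e\in\sp E$.

Let $\caE_e$ be the eigenspace and $P$ the projection onto it. Put
$P':=1_\caE-P$, and let $E'$ be the restriction of $E$ to $\Ran P'$. Set
\[
A_\la:=\la^{-2}(H_\la-e),\qquad F(\zeta):=V^*(\zeta-H_\res)^{-1}V,\qquad
F_e(\zeta):=PF(\zeta)P .
\]
The first of our conditions is the following.

\medskip\noindent{\bf B1}: \emph{The limit
$\Gamma:=\lim_{\epsilon\downarrow0}F_e(e+\i\epsilon)$ exists in $\caB(\caE_e)$.}

\subsection{The reduced weak coupling limit}

By an \emph{identification} we mean a family of partial isometries
$J_\la:\caZ\to\caH$ that equal $1$ on $\caE_e$, map $\caZ_\res$ into
$\caH_\res$, and satisfy $J_\la^*J_\la\to1$ strongly. Given an identification
and an operator $Z$ as in Section \ref{sec:dil}, we write
\[
\Delta_\la(z):=(z-A_\la)^{-1}J_\la-J_\la(z-Z)^{-1},\qquad
D_\la(t):=\e^{-\i tA_\la}J_\la-J_\la\e^{-\i tZ}.
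\]

\begin{theorem}[Equivalence of the reduced and extended limits]\label{reduced}
The following are equivalent.
\begin{enumerate}
\item $P\e^{-\i tA_\la}P$ converges for every $t$, and the limit is continuous
at $t=0$.
\item {\bf B1} holds.
\item There are an operator $Z$ as in Section \ref{sec:dil} and an
identification such that, strongly and locally uniformly in $t$,
\[
D_\la(t)\to0,\qquad
\e^{-\i t\la^{-2}(H_\res-e)}J_\la-J_\la\e^{-\i tZ_\res}\to0 .
\]
\end{enumerate}
In (3) one can take $\Gamma$ from {\bf B1} and, for any given $d>0$, arrange
that $J_\la\caZ_\res\subset\Ran1_{[e-d,e+d]}(H_\res)$.
\end{theorem}

The last sentence allows one to add up the identifications that belong to
different eigenvalues.

\subsection{Scaling}

We now describe the identifications of \cite{DD1}, in a form that makes sense
for every reservoir.

\begin{definition}
A \emph{frame} at $e$ consists of a Hilbert space $\frh$, a Borel set
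$I\subset\bbR$ that has density $1$ at $0$ and satisfies $\dist(e+I,\sp E')>0$,
and an operator $\iota:L^2(\bbR,\frh)\to\caH_\res$ with
\[
\iota^*\iota=1_I(Z_\res),\qquad
\e^{\i t(H_\res-e)}\iota=\iota\,\e^{\i tZ_\res},\quad t\in\bbR.
\]
Its \emph{scaling operators} are
$J_\la(u\oplus g):=u\oplus\iota\big(\la^{-1}g(\la^{-2}\,\cdot)\big)$. Its
\emph{form factor} is defined by $v(x)u:=(\iota^*Vu)(x)$, $u\in\caE$.
\end{definition}

The scaling operators form an identification. The function $v$ vanishes outside
$I$, and $\int\|v(x)\|_2^2\,\d x<\infty$. Note that $x$ is the energy measured
from $e$. Given $\nu_\pm\in\caB(\caE_e,\frh)$, the formula
\[
m(S):=\big\|1_S(H_\res-e)VP-\iota(1_Sw)\big\|_2^2,\qquad
S\subset\bbR\text{ bounded and Borel},
\]
defines a positive measure.

\medskip\noindent{\bf B2}: \emph{There are $\nu_\pm\in\caB(\caE_e,\frh)$ such
that $m([-r,r])=o(r)$ as $r\downarrow0$.}

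\medskip
The scaling operators of \cite{DD1} come from frames for which $I$ is open and
$\iota\iota^*=1_I(H_\res-e)$. Then $\d m=\|v(x)P-w(x)\|_2^2\,\d x$ on $I$, so
{\bf B2} follows from the continuity of $v$ at $0$ assumed there. The H\"older
condition assumed there implies {\bf B1}. Thus Assumptions A1--A3 of \cite{DD1}
imply {\bf B1} and {\bf B2}. Our conditions are in fact generic.

\begin{theorem}[Almost every eigenvalue]\label{ae}
There is a Lebesgue null set, depending only on $H_\res$ and $V$, such that if
$e$ lies outside it, then {\bf B1} holds, and {\bf B2} holds with $\nu_+=\nu_-$
in some frame.
\end{theorem}

\begin{remark}
{\bf B1} does not imply that {\bf B2} holds in some frame. Let $\caE=\bbC$,
$e=0$, and let $H_\res$ have an eigenbasis with the eigenvalues $\pm1/n$,
$n\geq1$, in which $V$ has the components $1/n$. Then $\Gamma=-\i\pi$. Every
frame has $\frh=\{0\}$, so \eqref{cond} fails, and {\bf B2} fails by Theorem
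\ref{main} below. Theorem \ref{reduced} still applies.
\end{remark}

\subsection{Main results}

From now on a frame is fixed and $J_\la$ are its scaling operators.

\begin{theorem}[Criterion and norm convergence]\label{main}
The following are equivalent.
\begin{enumerate}
\item For every $t\in\bbR$, $J_\la^*\e^{-\i tA_\la}J_\la$ converges weakly to an
isometry.
\item {\bf B1} and {\bf B2} hold.
\item For some $Z$ as in Section \ref{sec:dil}, $\|\Delta_\la(z)\|_1\to0$ for
all $z\notin\bbR$.
\item For some $Z$ as in Section \ref{sec:dil} and all $T>0$,
\[
\lim_{\la\downarrow0}\ \sup_{|t|\leq T}
\big\|\e^{-\i t\la^{-2}(H_\la-e)}J_\la-J_\la\e^{-\i tZ}\big\|=0 .
\]
\end{enumerate}
In this case the operators $\Gamma,\nu_\pm$ of {\bf B1} and {\bf B2} satisfy
\eqref{cond}, and $Z$ is built from them.
\end{theorem}

Since $V$ is of trace class, the wave operators
$W_\la^\pm:=\slim_{t\to\pm\infty}\e^{\i tH_\la}\e^{-\i tH_\res}$ exist on the
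absolutely continuous subspace of $H_\res$ \cite[Theorem XI.8]{RS}. This
subspace contains $\Ran\iota$.

\begin{theorem}[Strong convergence for all times]\label{strong}
Assume {\bf B1} and {\bf B2}.
\begin{enumerate}
\item $\sup_{t\in\bbR}\|D_\la(t)\psi\|\to0$ for every $\psi\in\caZ\ominus\Eb$.
\item If $\Gamma u=\gamma u$ with $\gamma\in\bbR$, then
$\sup_{t\in\bbR}\|D_\la(t)u\|\to0$ iff $1_{\{e+\la^2\gamma\}}(H_\la)u\to u$.
\item $W_\la^\pm J_\la-J_\la W^\pm\to0$ strongly on $\caZ_\res$.
\end{enumerate}
\end{theorem}

The space $\Eb$ has to be excluded in (1). For $\caE=\bbC$, $e=0$,
$\caH_\res=L^2(1,2)$, $H_\res=x$ and $V=1$ we have $\Gamma=-\log2$. As $F$ is
strictly monotone on $(-\infty,1)$, we have $F(\la^2\Gamma)\neq\Gamma$, so
$\la^2\Gamma$ is never an eigenvalue of $H_\la$.

To have norm convergence and uniformity in time together, we need regularity.

\medskip\noindent{\bf B3}: \emph{$I$ is a bounded neighbourhood of $0$, and $F$
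is bounded on the set of $\zeta\in\bbC_+$ with $\Re\zeta-e$ in some
neighbourhood of $\bar I$. Moreover, for a bounded nondecreasing function
$\omega>0$ on $(0,\infty)$ with $\omega(0+)=0$,
\[
\|F_e(\zeta)-\Gamma\|\leq\omega(|\zeta-e|),\qquad \d m(x)\leq\omega(|x|)^2\,\d x
\]
for $\zeta\in\bbC_+$ near $e$ and $x$ near $0$.}

\begin{theorem}[Norm convergence for all times]\label{rate}
Assume {\bf B1}, {\bf B2}, {\bf B3} and $\Eb=\{0\}$. Put
\[
\rho(\la):=\la\Big(\int_{\la^2}^\infty\frac{\omega(r)^2}{r^2}\,\d r\Big)^{1/2}.
\]
Then $\rho(\la)\to0$, and for small $\la$
\begin{equation}\label{twosided}
c\la\Big(1+\int\frac{\d m(x)}{x^2+\la^4}\Big)^{1/2}
\leq\sup_{0\leq t\leq1}\|D_\la(t)\|\leq\sup_{t\in\bbR}\|D_\la(t)\|\leq C\rho(\la).
\end{equation}
If also $\d m(x)\geq c\,\omega(|x|)^2\d x$ near $0$, then both suprema are of
exact order $\rho(\la)$.
\end{theorem}

\begin{remark}
In the setting of \cite{DD1}, let the form factor be H\"older continuous with
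exponent $\delta\in(0,1)$ near the eigenvalue, and let $I$ be a small interval.
By the Plemelj--Privalov theorem, {\bf B3} holds with
$\omega(r)=C\min(1,r^\delta)$. So if $\Eb=\{0\}$,
\[
\sup_{t\in\bbR}\|D_\la(t)\|\leq C
\begin{cases}\la^{2\delta},&\delta<1/2,\\
\la|\log\la|^{1/2},&\delta=1/2,\\
\la,&\delta>1/2.\end{cases}
\]
By \eqref{twosided}, these orders are attained for $\caE=\bbC$ and
$v(x)=1+|x|^\delta$ near $0$. For $\delta>1/2$ the order is always exactly $\la$.
\end{remark}

\begin{theorem}[Criterion for norm convergence for all times]\label{onedim}
Let $\dim\caE=1$ and let $I$ be a neighbourhood of $0$. Assume {\bf B1},
{\bf B2} and $\Im\Gamma<0$. If $\sup_{t\in\bbR}\|D_\la(t)\|\to0$, then
\begin{enumerate}
\item $F(\zeta)\to\Gamma$ as $\zeta\to e$ in $\bbC_+$, tangential approach
included;
\item as both endpoints of an interval $S$ tend to $0$,
\[
\frac1{|S|^2}\int_S\int_S\|v(x)v(y)^*-w(x)w(y)^*\|^2\,\d x\,\d y\to0 .
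\]
\end{enumerate}
Conversely, (1) and (2) imply $\sup_{t\in\bbR}\|D_\la(t)\|\to0$ for the frame
restricted to $(-r,r)$, for every sufficiently small $r>0$.
\end{theorem}

\begin{remark}
Let $e=0$, $\caH_\res=L^2(-1,1)$, $H_\res=x$, and let $V$ be the positive
function with $V(x)^2=1+\sum_{n\geq1}2^{-n}1_{[2^{-n},1)}(x)$. Since
$|V(x)^2-1|\leq2|x|$, Assumptions A1--A3 of \cite{DD1} hold. At each jump
$2^{-n}$ the function $F$ has a logarithmic singularity, so (1) fails. Hence
under these assumptions the conclusions of Theorems \ref{main} and \ref{strong}
cannot be merged into one.
\end{remark}

\begin{remark}
Let $\dim\caE<\infty$, and choose frames at all eigenvalues so that the sets
$e+I$ are disjoint. Form the direct sums $J_\la=\oplus_eJ_{\la,e}$,
$Z=\oplus_eZ_e$ and $Z_{\mathrm{ren}}=\oplus_ee$, as in \cite{DD1}. Then
\[
\e^{\i t\la^{-2}Z_{\mathrm{ren}}}J_\la^*\e^{-\i t\la^{-2}H_\la}J_\la
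-J_\la^*J_\la\e^{-\i tZ}
=\sum_e\e^{\i t\la^{-2}(Z_{\mathrm{ren}}-e)}J_\la^*D_{\la,e}(t),
\]
so our convergence statements carry over to the expression studied there. In
norm statements the projection $J_\la^*J_\la$ must be kept, because the first
term vanishes on $\ker J_\la$. In strong statements it can be dropped, even
uniformly in $t$. This follows from Lemma \ref{specZ}, since it commutes with
$\e^{-\i tZ_\res}$ and tends strongly to $1$.
\end{remark}

\section{Proofs}

\subsection{Preliminary lemmas}

We shift the energy so that $e=0$. Put $B_\la:=\la^{-2}H_\res$,
$\Pi:=1_{\{0\}}(H_\res)$, and
\begin{gather*}
\Phi_\la(z):=\la^{-1}(z-B_\la)^{-1}VP,\qquad
\Psi_\la(z):=\Phi_\la(z)-J_\la\Phi(z),\\
G_\la(z):=\big(z-F_e(\la^2z)\big)^{-1}\in\caB(\caE_e),\qquad
\tilde G_\la(z):=\big(z-\la^{-2}E-F(\la^2z)\big)^{-1}\in\caB(\caE).
\end{gather*}
The Feshbach formula reads
\begin{multline}\label{fesh}
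(z-A_\la)^{-1}=(z-B_\la)^{-1}\\
+\big(1_\caE+\la^{-1}(z-B_\la)^{-1}V\big)\tilde G_\la(z)
\big(1_\caE+\la^{-1}V^*(z-B_\la)^{-1}\big).
\end{multline}
Let $A_\la^0$ be the compression of $A_\la$ to $\caE_e\oplus\caH_\res$. Its
resolvent is
\begin{equation}\label{Q}
Q_\la(z)=(z-B_\la)^{-1}+(P+\Phi_\la(z))\,G_\la(z)\,(P+\Phi_\la(\bar z))^*.
\end{equation}
The resolvent identity gives
\begin{align}
\Phi_\la(z)&=\big(1+(z'-z)(z-B_\la)^{-1}\big)\Phi_\la(z'),\label{shift}\\
F_e(\la^2z)-F_e(\la^2z')&=(z'-z)\,\Phi_\la(\bar z)^*\Phi_\la(z').\label{gram}
\end{align}

\begin{lemma}\label{bounds}
Assume {\bf B1}. Then $\Pi VP=0$,
\begin{equation}\label{apriori}
\|\Phi_\la(z)\|\leq C\frac{|z|^{1/2}}{|\Im z|},\qquad
\|F_e(\la^2z)\|\leq C\frac{|z|}{|\Im z|},
\end{equation}
and $F_e(\la^2z)\to\Gamma(z)$ locally uniformly on $\bbC\setminus\bbR$.
\end{lemma}

\begin{proof}
We have $M:=\sup_{\epsilon>0}\|F_e(\i\epsilon)\|<\infty$. Since
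$-\Im F_e(\i\epsilon)\geq\epsilon^{-1}PV^*\Pi VP$, we get $\Pi VP=0$. For
$z'=\i|z|$, \eqref{gram} gives $\|\Phi_\la(z')\|^2\leq M/|z|$. Now \eqref{shift}
yields the first bound, and then \eqref{gram} yields the second. The functions
$F_e(\la^2z)$ are thus locally bounded, and they converge on the imaginary axis.
Vitali's theorem ends the proof.
\end{proof}

The next lemma removes the rest of the spectrum of $E$. It assumes no regularity
of $VP'$.

\begin{lemma}\label{other}
If $\Pi VP=0$, then
$\big\|\big((z-A_\la)^{-1}-Q_\la(z)\big)(1-P'-\Pi)\big\|_1\to0$ for
$z\notin\bbR$.
\end{lemma}

\begin{proof}
We have $A_\la=(A_\la^0\oplus\la^{-2}E')+\la^{-1}(VP'+P'V^*)$. With
$R=(z-A_\la)^{-1}$, the second resolvent identity gives
\begin{align*}
RP'&=(\la^2+\la RV)(\la^2z-E')^{-1}P'=O(\la),\\
R(1-P')&=Q_\la(z)+\la^{-1}RP'V^*Q_\la(z).
\end{align*}
The range of $\Pi$ lies in $\ker A_\la^0$, so $\Pi$ commutes with $Q_\la$. It
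therefore suffices to show that $\|Q_\la(\bar z)(1-\Pi)V\|_1\to0$. For $f$ in
the domain of $H_\res$ we have $H_\res f=\la^2A_\la^0f-\la PV^*f$, whence
$Q_\la(\bar z)H_\res f=O(\la)$. So $Q_\la(\bar z)\to0$ strongly on the closure
of $\Ran H_\res$, which is $(1-\Pi)\caH_\res$. As $V$ is of trace class, the
claim follows.
\end{proof}

\begin{lemma}\label{stat}
Assume {\bf B1} and \eqref{cond}. Let $J_\la$ be an identification with
$\Pi J_\la=0$ and $\Psi_\la(z)\to0$ for all $z\notin\bbR$. Then, for all such $z$,
\[
\big\|\Delta_\la(z)-\big((z-B_\la)^{-1}J_\la-J_\la(z-Z_\res)^{-1}\big)\big\|_1\to0 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{other} we may replace $(z-A_\la)^{-1}$ by $Q_\la(z)$. Compare
\eqref{Q} with \eqref{resZ}. We have $G_\la(z)\to G(z)$,
$(P+\Phi_\la(z))-J_\la(P+\Phi(z))\to0$ and
$J_\la^*(P+\Phi_\la(\bar z))\to P+\Phi(\bar z)$. So the remaining difference
tends to zero in norm, and its rank is at most $2\dim\caE_e$.
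\end{proof}

To pass from resolvents to groups we use
$\tilde J_\la:=(\i-A_\la)^{-1}J_\la(\i-Z)^{-1}$. It satisfies
\begin{equation}\label{Jtilde}
A_\la\tilde J_\la-\tilde J_\la Z=\Delta_\la(\i),\qquad
\tilde J_\la=J_\la(\i-Z)^{-2}+\Delta_\la(\i)(\i-Z)^{-1}.
\end{equation}

\begin{lemma}\label{groups}
For any identification,
$\|D_\la(t)(\i-Z)^{-2}\|\leq(2+|t|)\|\Delta_\la(\i)\|$. If $\Delta_\la(\i)\to0$
strongly, then $D_\la(t)\to0$ strongly, locally uniformly in $t$. The same holds
with $B_\la,Z_\res$ in place of $A_\la,Z$.
\end{lemma}

\begin{proof}
By \eqref{Jtilde},
\[
\e^{-\i tA_\la}\tilde J_\la-\tilde J_\la\e^{-\i tZ}
=-\i\int_0^t\e^{-\i(t-s)A_\la}\Delta_\la(\i)\e^{-\i sZ}\,\d s .
\]
Insert the second identity of \eqref{Jtilde}. This gives the bound, and also the
strong convergence on the dense set $\Ran(\i-Z)^{-2}$.
\end{proof}

The last lemma is a form of Kato's smoothing estimate \cite{Ka}.

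\begin{lemma}\label{smooth}
Let $B$ be self-adjoint, $Y$ bounded, $\|f\|\leq1$ and $\eta>0$. Then
$\int\|Y^*(x\pm\i\eta-B)^{-1}f\|^2\,\d x\leq CM$, with an absolute constant $C$,
in each of the following cases:
\begin{enumerate}
\item $\eta\geq1$ and $\|1_{[k,k+1)}(B)Y\|^2\leq M$ for all integers $k$;
\item $\|1_S(B)Y\|^2\leq M|S|$ for all intervals $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $a_\pm(x)=Y^*(x\pm\i\eta-B)^{-1}f$ are orthogonal in $L^2$, since
their Fourier transforms live on opposite half-lines. Moreover,
\[
a_+(x)-a_-(x)=-2\i\eta\,Y^*(x-\i\eta-B)^{-1}(x+\i\eta-B)^{-1}f,
\]
and $\int\|(x+\i\eta-B)^{-1}f\|^2\d x\leq\pi/\eta$. Hence
$\|a_\pm\|_{L^2}^2\leq4\pi\sup_x\eta\|(x+\i\eta-B)^{-1}Y\|^2$. In both cases
this is at most $CM$ by the spectral theorem.
\end{proof}

\subsection{Proof of Theorem \ref{reduced}}

Clearly (3) implies (1).

Assume (1) and let $u\in\caE_e$. By L\'evy's continuity theorem, the spectral
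measures of $u$ for $A_\la$ converge weakly to a measure $\mu_u$ of mass
$\|u\|^2$. If $f=\Pi f$, then $V^*f=\la A_\la f$, so
$\langle V^*f,\chi(A_\la)u\rangle\to0$ for $\chi\in C_{\mathrm c}(\bbR)$. We can
choose $\chi$ so that $\lim\|u-\chi(A_\la)u\|$ is arbitrarily small. Hence
$\langle f,Vu\rangle=0$, that is, $\Pi VP=0$. Next, $P(\i-A_\la)^{-1}P$ converges
to an operator $G_0$ with $\Im\langle u,G_0u\rangle=-\int(1+x^2)^{-1}\d\mu_u$.
In particular $G_0$ is invertible. By Lemma \ref{other}, $G_\la(\i)\to G_0$. So
$F_e(\i\la^2)\to\i-G_0^{-1}$, which is (2).

Assume (2). Take $\nu_\pm=(-\Im\Gamma/\pi)^{1/2}$ and $\frh=\Ran\nu_\pm$. By
\eqref{gram}, Lemma \ref{bounds} and a residue computation,
\begin{equation}\label{gramconv}
\Phi_\la(\bar z)^*\Phi_\la(z')\to\Phi(\bar z)^*\Phi(z'),\qquad z,z'\notin\bbR .
\end{equation}
Indeed, both the limit and the right side equal $(\Gamma(z)-\Gamma(z'))/(z'-z)$
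for $z\neq z'$, and they vanish for $z=z'$.

We now use a resolvent analogue of the collective vectors of \cite{AFL}. The
vectors $\Phi(z)u$ are total in $\caZ_\res$. So there is an orthonormal basis
$(g_k)$ of $\caZ_\res$ consisting of finite sums of such vectors. Define
$g_{k,\la}$ by the same sums with $1_{[-d,d]}(H_\res)\Phi_\la(z)$ in place of
$\Phi(z)$. The cutoff changes $\Phi_\la(z)$ by $O(\la)$, so
$\langle g_{k,\la},g_{l,\la}\rangle\to\delta_{kl}$. Let $n(\la)\to\infty$ so
slowly that the $g_{k,\la}$ with $k\leq n(\la)$ are linearly independent. Let
$J_\la g_k$, $k\leq n(\la)$, be their Gram--Schmidt orthonormalization, and put
$J_\la g_k=0$ for $k>n(\la)$. (If $\frh=\{0\}$, there is nothing to construct.)
This defines an identification with $\Pi J_\la=0$ and $J_\la g_k-g_{k,\la}\to0$
for every $k$.

By \eqref{gramconv}, $J_\la^*\Phi_\la(z)u\to\Phi(z)u$ weakly and
$\|\Phi_\la(z)u\|\to\|\Phi(z)u\|$. Expanding $\|\Psi_\la(z)u\|^2$, we get
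$\Psi_\la(z)\to0$. For $z'\neq z$, \eqref{shift} and its analogue for $\Phi$ give
\begin{multline*}
\big((z-B_\la)^{-1}J_\la-J_\la(z-Z_\res)^{-1}\big)\Phi(z')\\
=\frac{\Psi_\la(z)-\Psi_\la(z')}{z'-z}-(z-B_\la)^{-1}\Psi_\la(z')\to0 .
\end{multline*}
So the operator in parentheses tends strongly to zero. Lemmas \ref{stat} and
\ref{groups} now give (3). \qed

\subsection{Proof of Theorem \ref{ae}}

Since $V$ is Hilbert--Schmidt, $F(x+\i\epsilon)$ has a norm limit as
$\epsilon\downarrow0$ for almost every $x$. This is the Birman--Entina theorem
\cite[Section 6.1]{Ya}; for $\dim\caE<\infty$ it is Fatou's theorem. It gives
{\bf B1}.

Write the absolutely continuous part of $H_\res$ as the multiplication by $x$ on
$\oplus_nL^2(I_n,\frh_n)$, where the sets $I_0,I_1,\dots,I_\infty$ partition
$\bbR$ and $\dim\frh_n=n$. Let $v_n$ be the component of $V$ in the $n$th
summand, extended by zero outside $I_n$. Then
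\[
\|1_S(H_\res)V\|_2^2=\int_S\|v_n(x)\|_2^2\,\d x+\mu_n(S),
\]
where $\mu_n$ is singular with respect to $1_{I_n}\d x$. By Lebesgue's
differentiation theorem, almost every $e\in I_n$ is a density point of $I_n$ and
satisfies
\[
\mu_n([e-r,e+r])+\int_{e-r}^{e+r}\|v_n(x)-v_n(e)\|_2^2\,\d x=o(r).
\]
Take $\frh=\frh_n$, $I=(I_n-e)\cap(-d,d)$ with $d$ small, the obvious $\iota$,
and $\nu_\pm=v_n(e)P$. For $r<d$ the left side dominates $m([-r,r])$. \qed

\subsection{Proof of Theorem \ref{main}}

Fix $d>0$ with $\dist(I,\sp E')\geq2d$ and put $N:=\{y:\dist(y,I)<d\}$. We write
$I_\la=\la^{-2}I$, $N_\la=\la^{-2}N$ and $v_\la(x)=v(\la^2x)$. On $\caZ_\res$
the scaling operators intertwine $Z_\res$ and $B_\la$. Also $\Pi J_\la=0$ and
$\la^{-1}J_\la^*Vu=v_\la u$.

Each of (3) and (4) implies (1), the former by Lemma \ref{groups}. It remains to
prove that (1) implies (2), and that (2) implies (3) and (4) with the stated
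$Z$. No other $Z$ is possible, by uniqueness of the limit.

\medskip\noindent\emph{(1) implies (2).}
Let $U_t$ be the limit. Expanding the square of the norm shows that
$\e^{-\i tA_\la}J_\la-J_\la U_t\to0$ strongly. Hence $U_0=1$ and
$U_{t+s}=U_tU_s$. The unitary group $U_t$ is weakly measurable, so by von
Neumann's theorem $U_t=\e^{-\i t\tilde Z}$ with $\tilde Z$ self-adjoint. Theorem
\ref{reduced} gives {\bf B1}.

By the Laplace transform, $(\i-A_\la)^{-1}P-J_\la(\i-\tilde Z)^{-1}P\to0$. By
Lemma \ref{other}, the reservoir component of the first term is
$\Phi_\la(\i)(\i-\Gamma)^{-1}+o(1)$. So $\Phi_\la(\i)-J_\la\Phi_0\to0$ for some
$\Phi_0:\caE_e\to\caZ_\res$. Put $w(x):=(\i-x)\Phi_0(x)$. Multiplying by
$(\i-B_\la)1_S(B_\la)$ with $S$ bounded, we obtain
\begin{equation}\label{local}
\la^{-1}1_S(B_\la)VP-J_\la(1_Sw)\to0 .
\end{equation}
Applying $J_\la^*$, we see that $v(\la^2\,\cdot)P\to w$ in $L^2_{\mathrm{loc}}$.
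Hence $w(s\,\cdot)=w$ almost everywhere for each $s>0$, so $w$ is constant on
each half-line. Now \eqref{local} with $S=[-1,1]$ says that
$\la^{-2}m([-\la^2,\la^2])\to0$, which is {\bf B2}.

\medskip\noindent\emph{(2) implies (3).}
By the definition of $m$, for every Borel set $S$,
\begin{equation}\label{Psi}
\|1_S(H_\res)\Psi_\la(z)\|_2^2=\int_S\frac{\la^2\,\d m(y)}{|\la^2z-y|^2}.
\end{equation}
The function $\kappa(r):=m([-r,r])/r$ is bounded and tends to zero as
$r\downarrow0$. Integration by parts gives
\[
\|\Psi_\la(z)\|_2^2\leq C_z\int\frac{\la^2\,\d m(y)}{\la^4+y^2}
=C_z\int_0^\infty\kappa(\la^2s)\frac{2s^2\,\d s}{(1+s^2)^2}\to0 .
\]
Consequently
\[
\Phi_\la(\bar z)^*\Phi_\la(z')\to\int\frac{w(x)^*w(x)}{(z-x)(z'-x)}\,\d x .
\]
We compare this with \eqref{gram} and {\bf B1}. The choice $(z,z')=(\i,2\i)$
gives $0=\i\log2\,(\nu_+^*\nu_+-\nu_-^*\nu_-)$. The choice $(\i,-\i)$ then gives
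$-\Im\Gamma=\pi\nu_\pm^*\nu_\pm$. So \eqref{cond} holds, and Lemma \ref{stat}
yields (3).

\medskip\noindent\emph{(2) implies (4).}
Let $\chi_K$ be the projection onto the functions in $\caZ_\res$ supported in
$\{|x|>K\}$. The main step is the following high energy estimate.

\begin{lemma}\label{high}
Assume {\bf B1} and {\bf B2}. For every $T$ there is $C$ such that for all
$K\geq2$
\begin{align*}
\limsup_{\la\downarrow0}\sup_{|t|\leq T}
\big\|(\e^{-\i tA_\la}-\e^{-\i tB_\la})J_\la\chi_K\big\|^2&\leq CK^{-1/2},\\
\sup_{|t|\leq T}\big\|(\e^{-\i tZ}-\e^{-\i tZ_\res})\chi_K\big\|^2&\leq CK^{-1/2}.
\end{align*}
\end{lemma}

\begin{proof}
If $\|f\|=\|f'\|$, then $\|f'-f\|^2=-2\Re\langle f,f'-f\rangle$. Since
$\e^{-\i tB_\la}$ preserves $\Ran J_\la\chi_K$, it suffices to bound
\[
a(t):=\langle J_\la g_1,(\e^{-\i tA_\la}-\e^{-\i tB_\la})J_\la g_2\rangle
\]
uniformly over unit vectors $g_1,g_2\in\Ran\chi_K$. Exchanging them if
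necessary, we may take $t\geq0$. Put
\[
h_j(z):=\la^{-1}V^*(z-B_\la)^{-1}J_\la g_j=\int\frac{v_\la(y)^*g_j(y)}{z-y}\,\d y .
\]
Let $z=x+\i L$, where $L\geq1$ is fixed in Step 2. By \eqref{fesh} and the
inverse Laplace transform,
\begin{equation}\label{laplace}
|a(t)|\leq\frac{\e^{LT}}{2\pi}\int
\big|\langle h_1(\bar z),\tilde G_\la(z)h_2(z)\rangle\big|\,\d x .
\end{equation}

\emph{Step 1: $x\notin N_\la$.} Here $\dist(x,I_\la)\geq d/\la^2$. Hence
\[
\|(x\pm\i L-B_\la)^{-1}J_\la g_j\|\leq\frac{\la^2}d,\qquad
\int_{x\notin N_\la}\|(x\pm\i L-B_\la)^{-1}J_\la g_j\|^2\d x\leq\frac{2\la^2}d .
\]
Since $\tilde G_\la(z)$ is a compression of $(z-A_\la)^{-1}$, we also have
$\int\|\tilde G_\la(z)V^*\|_2^2\,\d x\leq\pi\|V\|_2^2$. So on this region the
$L^2$ norms of $h_1(\bar z)$ and $\tilde G_\la(z)h_2(z)$ are $O(1)$ and $O(\la)$.
The region contributes $O(\la)$ to \eqref{laplace}.

\emph{Step 2: $x\in N_\la$.} Put $\Theta:=|z|^{-1/2}P+\la P'$. Then
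\[
\Theta\,\tilde G_\la(z)^{-1}\Theta
=\Big(\frac z{|z|}P+(\la^2z-E')P'\Big)-\Theta F(\la^2z)\Theta .
\]
The first term has an inverse of norm at most $\max(1,1/d)$. The four blocks of
the second term are bounded by
\[
\frac{\|F_e(\la^2z)\|}{|z|},\qquad\frac{\|V\|\,\|\Phi_\la(z)\|}{|z|^{1/2}},\qquad
\frac{\|V\|\,\|\Phi_\la(\bar z)\|}{|z|^{1/2}},\qquad\frac{\|V\|^2}L .
\]
By \eqref{apriori}, each is at most $C/L$. For a large $L$, independent of $\la$
and $K$, the Neumann series gives
$\|\Theta^{-1}\tilde G_\la(z)\Theta^{-1}\|\leq C$. By the Cauchy--Schwarz
inequality it remains to show that
\begin{equation}\label{weighted}
\int\|\Theta h_j(x\pm\i L)\|^2\,\d x\leq CK^{-1/2}+o(1).
\end{equation}

\emph{Step 3: proof of \eqref{weighted}.} Let now $z=x\pm\i L$. We have
$\epsilon_\la:=\sup_{|S|\leq\la^2}\int_S\|v\|^2\to0$. Lemma \ref{smooth}(1) with
$B=Z_\res$ and $Y=\la v_\la$ gives
$\int\|\la h_j(z)\|^2\d x\leq C\epsilon_\la$. This takes care of the $P'$
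component. We split the $P$ component as
\begin{multline}\label{split}
|z|^{-1/2}Ph_j(z)=\int\frac{|y|^{-1/2}}{z-y}\,Pv_\la(y)^*g_j(y)\,\d y\\
+\int\frac{|z|^{-1/2}-|y|^{-1/2}}{z-y}\,Pv_\la(y)^*g_j(y)\,\d y .
\end{multline}
Since $\iota^*$ is a contraction, for all $s>0$,
\begin{equation}\label{mean}
\int_{-s}^s\|v_\la(y)P-1_{I_\la}(y)w(y)\|^2\,\d y\leq s\,\kappa(\la^2s).
\end{equation}

To the first term of \eqref{split} we apply Lemma \ref{smooth}(1), with
\[
M=\sup_k\int_k^{k+1}1_{\{|y|>K\}}\,|y|^{-1}\|v_\la(y)P\|^2\,\d y .
\]
Let $r>0$. If $\la^2|k|\leq r$, the integral is at most
$C/K+C\sup_{s\leq2r}\kappa(s)$, by \eqref{mean} with $s=2|k|$. If $\la^2|k|>r$,
it is at most $2\epsilon_\la/r$. As $r$ is arbitrary, $M\leq C/K+o(1)$.

In the second term of \eqref{split} we use
\[
\bigg|\frac{|z|^{-1/2}-|y|^{-1/2}}{z-y}\bigg|
\leq\frac1{|z|^{1/2}|y|^{1/2}(|z|^{1/2}+|y|^{1/2})}\leq|z|^{-3/4}|y|^{-3/4}.
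\]
So the square of its $L^2$ norm is at most
\[
\int|z|^{-3/2}\,\d x\int_{|y|>K}|y|^{-3/2}\|v_\la(y)P\|^2\,\d y\leq CK^{-1/2},
\]
because $\int_{-s}^s\|v_\la P\|^2\leq Cs$ by \eqref{mean}. This proves
\eqref{weighted} and the first inequality of the lemma.

For the second inequality, \eqref{resZ} gives \eqref{laplace} with $G$ and $w$
in place of $\tilde G_\la$ and $v_\la$. We have $\|G(z)\|\leq C/|z|$ on the whole
line $\Im z=L$, and the estimates of \eqref{split} apply because $w$ is bounded.
\end{proof}

Since
\[
D_\la(t)\chi_K=(\e^{-\i tA_\la}-\e^{-\i tB_\la})J_\la\chi_K
-J_\la(\e^{-\i tZ}-\e^{-\i tZ_\res})\chi_K,
\]
Lemma \ref{high} gives $\limsup_\la\sup_{|t|\leq T}\|D_\la(t)\chi_K\|\leq CK^{-1/4}$.
By \eqref{resZ}, the operator $(\i-Z)^{-2}-(\i-Z_\res)^{-2}$ has finite rank.
Hence $1-\chi_K=(\i-Z)^{-2}Y_1+Y_2$, with $Y_1$ bounded and $Y_2$ of finite
rank. By (3) and Lemma \ref{groups},
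$\sup_{|t|\leq T}\|D_\la(t)(1-\chi_K)\|\to0$. Letting $K\to\infty$ we obtain (4).
\qed

\subsection{Proof of Theorem \ref{strong}}

We use Pearson's theorem, together with the inequality of Rosenblum type that
comes with it \cite[Theorem XI.7 and its Corollary]{RS}. Let $A,Z$ be
self-adjoint and $\tilde J$ a contraction such that $A\tilde J-\tilde JZ$ is of
trace class. Then
$\Omega:=\slim_{t\to\infty}\e^{\i tA}\tilde J\e^{-\i tZ}$ exists on the
absolutely continuous subspace of $Z$. If the spectral measure of $\varphi$ for
$Z$ has a density bounded by $M$, then, with an absolute constant $C$,
\[
\|(\Omega-\tilde J)\varphi\|^2\leq CM\|A\tilde J-\tilde JZ\|_1 .
\]

We apply this to $A_\la$ and $\tilde J_\la$. The vectors $\e^{-\i tZ}\varphi$
all have the same spectral measure, and
\[
(\e^{-\i tA_\la}\tilde J_\la-\tilde J_\la\e^{-\i tZ})\varphi
=\e^{-\i tA_\la}(\tilde J_\la-\Omega)\varphi+(\Omega-\tilde J_\la)\e^{-\i tZ}\varphi .
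\]
So by \eqref{Jtilde} and Theorem \ref{main}(3),
\[
\sup_{t\in\bbR}\|D_\la(t)(\i-Z)^{-2}\varphi\|
\leq C\big(M\|\Delta_\la(\i)\|_1\big)^{1/2}+2\|\Delta_\la(\i)\|\,\|\varphi\|\to0 .
\]
By Lemma \ref{specZ}, such vectors $(\i-Z)^{-2}\varphi$ are dense in
$\caZ\ominus\Eb$. As $\|D_\la(t)\|\leq2$, this proves (1).

In (2) we have $D_\la(t)u=(\e^{-\i tA_\la}-\e^{-\i t\gamma})u$. Put
$u_\la:=u-1_{\{\gamma\}}(A_\la)u$. Then $\sup_t\|D_\la(t)u\|$ is at most
$2\|u_\la\|$, and by the mean ergodic theorem it is at least $\|u_\la\|$.

For (3), let $g\in\caZ_\res$. Then
\[
(W_\la^\pm J_\la-J_\la W^\pm)g=-\lim_{t\to\pm\infty}\e^{\i tA_\la}D_\la(t)W^\pm g,
\]
and (1) applies to $W^\pm g$. \qed

\subsection{Proof of Theorem \ref{rate}}

We have $\rho(\la)^2=\int_1^\infty\omega(\la^2s)^2s^{-2}\d s$, so
$\rho(\la)\to0$. Also $\rho(\la)\geq c\la$ for small $\la$. Since $\omega$ is
nondecreasing, the function
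$q_\la(x):=\omega(\la^2\langle x\rangle)/\langle x\rangle$ satisfies
\begin{equation}\label{q}
\|q_\la\|_{L^2}+\|q_\la\|_{L^\infty}\leq C\rho(\la).
\end{equation}
Decrease $d$ so that $F$ is bounded for $\zeta\in\bbC_+$, $\Re\zeta\in N$. By
Stone's formula, $\|1_S(H_\res)V\|^2\leq C|S|$ for $S\subset N$. In particular
$v$ is bounded, and the two inequalities of {\bf B3} hold, with $C\omega$ in
place of $\omega$, for all $\Re\zeta\in N$ and $x\in N$. It follows that
$\|v(x)P-w(x)\|\leq C\omega(|x|)$ on $I$. By \eqref{Psi} and \eqref{q}, it also
follows that
\begin{equation}\label{Psi2}
\|\Psi_\la(\i)\|\leq C\rho(\la),\qquad
\|1_{S\cap N_\la}(B_\la)\Psi_\la(\i)\|^2\leq C\rho(\la)^2|S| .
\end{equation}

\emph{Step 1: reduction to wave operators.} Put
$\Xi_\la:=W_\la^+J_\la-J_\la W^+$ on $\caZ_\res$. By the intertwining relations,
$D_\la(t)W^+=\Xi_\la\e^{-\i tZ_\res}-\e^{-\i tA_\la}\Xi_\la$. Since $\Eb=\{0\}$,
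the operator $W^+$ maps onto $\caZ$. Hence
$\sup_t\|D_\la(t)\|\leq2\|\Xi_\la\|$.

Let $g\in\caZ_\res$ have compact support. By \eqref{resZ},
\[
(z-Z)^{-1}g=(z-Z_\res)^{-1}g+(z-Z)^{-1}\Phi(\bar z)^*g .
\]
Inverting the Laplace transform, we get Duhamel's formula
\[
\e^{\i tZ}\e^{-\i tZ_\res}g-g
=\i\int_0^t\e^{\i sZ}\int\e^{-\i sx}w(x)^*g(x)\,\d x\,\d s .
\]
We take the Abel limit as $t\to\infty$. With $z=x+\i\eta$, this gives
\begin{equation}\label{W}
\langle\psi,(W^+-1)g\rangle
=\lim_{\eta\downarrow0}\int\big\langle w(x)P(z-Z)^{-1}\psi,\,g(x)\big\rangle\,\d x,
\qquad\psi\in\caZ .
\end{equation}
In the same way, for $\phi\in\caH$,
\[
\langle\phi,(W_\la^+-1)J_\la g\rangle
=\lim_{\eta\downarrow0}\int\big\langle v_\la(x)1_\caE(z-A_\la)^{-1}\phi,\,g(x)\big\rangle\,\d x .
\]
Let $\phi=u\oplus f$ be a unit vector and $\psi=J_\la^*\phi$. By \eqref{fesh}
and \eqref{resZ}, we have
$\langle\phi,\Xi_\la g\rangle=\lim_{\eta\downarrow0}\langle k,g\rangle$, where
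\begin{gather*}
k(x):=v_\la(x)\tilde G_\la(z)\big(u+h_\la(z)\big)-w(x)G(z)\big(Pu+h(z)\big),\\
h_\la(z):=\la^{-1}V^*(z-B_\la)^{-1}f,\qquad h(z):=\Phi(\bar z)^*J_\la^*f .
\end{gather*}
So the upper bound will follow if $\|k\|_{L^2}\leq C\rho(\la)$, uniformly in
$\phi$ and $0<\eta\leq1$.

\emph{Step 2: estimate of $k$.} Since $\Eb=\{0\}$, we have
$\|G(z)\|\leq C/\langle x\rangle$. By Plancherel's theorem, $\|h\|_{L^2}\leq C$.
Outside $I_\la$ we have $v_\la=0$ and $|x|\geq c\la^{-2}$, so the $L^2$ norm of
$k$ there is $O(\la)$.

Let $x\in I_\la$. Then $\|(F_e(\la^2z)-\Gamma)G(z)\|\leq Cq_\la(x)$, which is
small by \eqref{q}. The Neumann series gives
\[
\|G_\la(z)\|\leq C/\langle x\rangle,\qquad
\|v_\la(x)G_\la(z)-w(x)G(z)\|\leq Cq_\la(x).
\]
The $P'$ block of $\tilde G_\la(z)^{-1}$ has an inverse of norm $O(\la^2)$, and
the off-diagonal blocks are bounded. By the Schur complement formula,
$\|\tilde G_\la(z)-G_\la(z)P\|\leq C\la^2$.

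Split $f=f_1+f_2$ with $f_1=1_{N_\la}(B_\la)f$. We have
\[
\int_{I_\la}\|(z-B_\la)^{-1}f_2\|^2\,\d x\leq2\la^2/d .
\]
To $f_1$ we apply Lemma \ref{smooth}(2), first with
$Y=\la^{-1}1_{N_\la}(B_\la)V$ and then with $Y=1_{N_\la}(B_\la)\Psi_\la(\i)$.
Using \eqref{Psi2}, we obtain
\begin{equation}\label{hbound}
\|h_\la\|_{L^2(I_\la)}\leq C,\qquad
\|\Psi_\la(\i)^*(z-B_\la)^{-1}f\|_{L^2(I_\la)}\leq C\rho(\la).
\end{equation}
Now $Ph_\la(z)-h(z)=\Psi_\la(\bar z)^*f$, and $\Psi_\la$ satisfies
\eqref{shift}. Therefore
\begin{align*}
k={}&v_\la(\tilde G_\la-G_\la P)(u+h_\la)+(v_\la G_\la-wG)P(u+h_\la)\\
&+wG\Big(\Psi_\la(\i)^*f-(z+\i)\Psi_\la(\i)^*(z-B_\la)^{-1}f\Big).
\end{align*}
In $L^2(I_\la)$, the first term is at most $C\la^2(|I_\la|^{1/2}+1)\leq C\la$.
The second is at most $C\rho(\la)$ by \eqref{q} and \eqref{hbound}. The third is
at most $C\rho(\la)$ by \eqref{Psi2} and \eqref{hbound}. This proves the upper
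bound.

\emph{Step 3: the lower bound.} Put
$\sigma_\la:=\sup_{0\leq t\leq1}\|D_\la(t)\|$. The identity
$D_\la(t+s)=\e^{-\i tA_\la}D_\la(s)+D_\la(t)\e^{-\i sZ}$ gives
$\|D_\la(t)\|\leq(1+t)\sigma_\la$ for $t\geq0$. Since
\begin{equation}\label{DeltaD}
\Delta_\la(z)=-\i\int_0^\infty\e^{\i tz}D_\la(t)\,\d t,\qquad z\in\bbC_+,
\end{equation}
we get $\|\Delta_\la(\i)\|\leq2\sigma_\la$. By \eqref{fesh} and \eqref{resZ},
the reservoir component of $\Delta_\la(\i)P$ is
\[
\la^{-1}(\i-B_\la)^{-1}V\,1_\caE\Delta_\la(\i)P+\Psi_\la(\i)G(\i).
\]
Here $\|\la^{-1}(\i-B_\la)^{-1}V\|^2=\|\Im F(\i\la^2)\|\leq C$. Hence
$\|\Psi_\la(\i)\|_2\leq C\sigma_\la$.

On the functions supported outside $I_\la$ we have
$P\Delta_\la(\i)=-G(\i)\Phi(-\i)^*$. As $I$ is bounded and $\nu_\pm\neq0$, this
restriction has norm at least $c\la$. So
$\la+\|\Psi_\la(\i)\|_2\leq C\sigma_\la$, which by \eqref{Psi} is the lower
bound in \eqref{twosided}. If $\d m\geq c\,\omega^2\d x$ near $0$, this lower
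bound is at least $c\rho(\la)$. \qed

\subsection{Proof of Theorem \ref{onedim}}

Now $F=F_e$, $G_\la$ and $G$ are scalars, while $\Phi_\la(z)$, $\Phi(z)$ and
$\nu_\pm$ are vectors.

\medskip\noindent\emph{Necessity.}
Suppose that $\sigma_\la:=\sup_{t\in\bbR}\|D_\la(t)\|\to0$. Let $z\in\bbC_+$,
$|z|\leq2$ and $\eta=\Im z$. Then $c\leq|G(z)|\leq C$. The reservoir block of
\eqref{DeltaD} gives
\begin{equation}\label{block}
\eta\,\big\|G_\la(z)\Phi_\la(z)\Phi_\la(\bar z)^*J_\la
-G(z)J_\la\Phi(z)\Phi(\bar z)^*\big\|\leq\sigma_\la .
\end{equation}
Put $b_\la:=\eta^{1/2}\Phi_\la(\bar z)$ and $b:=\eta^{1/2}\Phi(\bar z)$. Then
$\|b_\la\|^2=-\Im F(\la^2z)$ and $\|b\|^2=-\Im\Gamma$. Multiply the operator in
\eqref{block} from the left by the unitary $(z-B_\la)(\bar z-B_\la)^{-1}$, and
apply it to $b$. We get
\[
\big\|\big(G_\la(z)b_\la b_\la^*-G(z)\|b\|^2\big)J_\la b\big\|\leq\sigma_\la\|b\| .
\]
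The function $\|b(x)\|^2$ is a multiple of the Poisson kernel at $z$. So
$\|J_\la b\|\geq\|b\|/2$ for small $\la$, uniformly in $z$. Thus $G(z)\|b\|^2$ is
within $2\sigma_\la$ of the spectrum of the normal operator
$G_\la(z)b_\la b_\la^*$. Being bounded away from zero, it must be within
$2\sigma_\la$ of $G_\la(z)\|b_\la\|^2$. Taking reciprocals, we find
\[
\bigg|\frac{z-F(\la^2z)}{\Im F(\la^2z)}-\frac{z-\Gamma}{\Im\Gamma}\bigg|\leq C\sigma_\la .
\]
For a small $\zeta\in\bbC_+$ we use this with $z=\la^{-2}\zeta$ twice, for
$\la^2=|\zeta|$ and for $\la^2=|\zeta|/2$. Subtracting the two relations gives
$\Im F(\zeta)\to\Im\Gamma$. Either of them then gives (1).

Let $S$ be an interval with midpoint $s$. Take $\zeta=s+\i|S|$, $\la^2=|\zeta|$
and $z=\la^{-2}\zeta$. By (1), we may replace $G_\la(z)$ by $G(z)$ in
\eqref{block}, with an error that vanishes as $\zeta\to0$. Divide by $G(z)$ and
apply $J_\la^*$ from the left. The resulting operator tends to zero in norm and
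has rank at most two, so it tends to zero in the Hilbert--Schmidt norm. For
$x,y\in\la^{-2}S$ its kernel is
\[
\eta\,\frac{v_\la(x)v_\la(y)^*-w(x)w(y)^*}{(z-x)(z-y)} .
\]
The interval $\la^{-2}S$ has length $\eta$, and $|z-x|\leq2\eta$ on it. This
gives (2).

\medskip\noindent\emph{Sufficiency.}
We modify $\iota$ on $\{x<0\}$ by a constant unitary, as in Section
\ref{sec:dil}, so that $w$ becomes a constant $\nu\neq0$. This affects neither
(2) nor $\|D_\la(t)\|$. By (1), $F$ and $v$ are bounded near $0$.

Shrinking $S$ to a Lebesgue point of $v$, we see from (2) that
$v(x)v(x)^*\to\nu\nu^*$ as $x\to0$ outside a null set. So the component of
$v(x)$ orthogonal to $\nu$ tends to zero, and
$|\langle\nu,v(x)\rangle|\to\|\nu\|^2$. Restrict the frame to a small interval
$I=(-r,r)$. Let $\theta(x)$ be the phase of $\langle\nu,v(x)\rangle$ on $I$, and
$1$ outside $I$. Then $v(x)-\theta(x)\nu\to0$ as $x\to0$. By (2),
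\begin{equation}\label{vmo}
\frac1{|S|^2}\int_S\int_S|\theta(x)-\theta(y)|^2\,\d x\,\d y\to0
\end{equation}
as the endpoints of $S$ tend to $0$. By {\bf B2},
$\theta_\la:=\theta(\la^2\,\cdot)\to1$ in $L^2_{\mathrm{loc}}$.

Consider the frame $\iota':=\iota\,\theta(Z_\res)$. On $I$ its measure $m'$ has
the density
\[
\big(-\pi^{-1}\Im F(x+\i0)-\|v(x)\|^2\big)+\|v(x)-\theta(x)\nu\|^2,
\]
which tends to zero as $x\to0$. Together with (1), this shows that the new frame
satisfies {\bf B2} and {\bf B3}. Its scaling operators are $J_\la\theta_\la$,
where $\theta_\la$ acts as $1$ on $\caE$. By Theorem \ref{rate}, its error
$D'_\la(t)$ tends to zero in norm, uniformly in $t$. Moreover,
\[
D_\la(t)\theta_\la=D_\la'(t)+J_\la[\theta_\la,\e^{-\i tZ}],\qquad
\|[\theta_\la,\e^{-\i tZ}]\|\leq2\|\theta_\la W^{+*}-W^{+*}\theta_\la\|,
\]
because $W^+\theta_\la W^{+*}$ commutes with $\e^{-\i tZ}$. It remains to show
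that the last norm tends to zero.

Let $C_+$ be the bounded operator on $L^2(\bbR)$ with the kernel
$(x+\i0-y)^{-1}$. By \eqref{W},
\[
W^{+*}(u\oplus f)=f+\nu\,(x-\Gamma)^{-1}\big(u+C_+\nu^*f\big).
\]
Put $\beta_\la(x):=(\theta_\la(x)-1)/(x+\i)$. Using
\[
\frac1{(x+\i)(x-y)}=\frac1{(x-y)(y+\i)}-\frac1{(x+\i)(y+\i)},
\]
we obtain
\[
(\theta_\la W^{+*}-W^{+*}\theta_\la)(u\oplus f)
=\nu\,\frac{x+\i}{x-\Gamma}\Big(\beta_\la u+[\beta_\la,C_+]\nu^*f
+\frac1{x+\i}\int\beta_\la\,\nu^*f\,\d y\Big).
\]
We have $\|\beta_\la\|_{L^2}\to0$, which takes care of the first and the third
term. For the second we use the commutator theorem \cite{CRW}, which says that
$\|[\beta,C_+]\|\leq C\|\beta\|_{\mathrm{BMO}}$.

Fix $0<\epsilon<1$. On intervals of length at least $\epsilon$, the mean
oscillation of $\beta_\la$ is at most $2\epsilon^{-1/2}\|\beta_\la\|_{L^2}$. On
shorter intervals that meet $[-1/\epsilon,1/\epsilon]$, it is at most
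$C\epsilon+o(1)$ by \eqref{vmo}. On all other intervals
$|\beta_\la|\leq2\epsilon$. Hence $\|\beta_\la\|_{\mathrm{BMO}}\to0$, which ends
the proof. \qed

\end{document}
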